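\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\rk}{\mathrm{rk}}

\usepackage{url}

\begin{document}

\title{A Short Solution to Waring's Problem for Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlini, Catalisano and Geramita proved that a one dimensional homogeneous
radical ideal contained in $(y_1^{a_1},\ldots,y_n^{a_n})$, where
$2\leq a_1\leq\ldots\leq a_n$, has multiplicity at least $a_2\cdots a_n$.
We derive this theorem from the definitions, using a single linear dependence
among monomials. The Waring rank of every monomial follows. The same idea gives
a short proof that the rank is additive on sums of pairwise coprime monomials.
\end{abstract}

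\maketitle

\section{Introduction}

Let $F\in k[x_1,\ldots,x_n]$ be a form of degree $d$, where the field $k$ is
algebraically closed and has characteristic zero. The {\it Waring rank}
$\rk(F)$ is the smallest number of summands in an expression
\[F=L_1^d+\ldots+L_s^d\]
with the $L_i$ linear forms.

For generic $F$ this number is given by the theorem of Alexander and Hirschowitz
\cite{AH95}, but special forms call for other methods. Some monomials were
treated by Landsberg and Teitler \cite{LT10}, and those with equal exponents by
Ranestad and Schreyer \cite{RS11}. Carlini, Catalisano and Geramita \cite{CCG11}
then proved that
\[\rk(x_1^{b_1}\cdots x_n^{b_n})=\prod_{i=2}^n(b_i+1)
\qquad\mbox{for } 1\leq b_1\leq\ldots\leq b_n.\]
The lower bound comes from their main result \cite[Theorem 3.1]{CCG11}, an
estimate for the multiplicity of a radical ideal
$I\subset(y_1^{a_1},\ldots,y_n^{a_n})$.

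The written proofs known to us all compare Hilbert functions of auxiliary ideals.
The original one uses $I+(y_1)$ and has two cases. That of Buczy\'nska,
Buczy\'nski and Teitler \cite[Section 3]{BBT13} uses $I\cap(y_1)$. The shortest
is in \cite[Proposition 3.1]{CCG12}. It replaces $I$ by the ideal $I:(y_1)$ of a
subset of the points, modulo which $y_1$ is not a zero divisor. It then recovers
the multiplicity by summing the Hilbert function of the Artinian reduction, and
bounds this sum by the length of a complete intersection. That method was
generalized in \cite[Theorem 3.3]{CCCGW18} and is still in use, see
\cite{BCMS26}. A further proof of the rank formula was announced in the seminar
abstract \cite{MPI}. The abstract gives no argument and we know of no written
version, so we cannot compare with it.

In this paper we prove the estimate with no auxiliary ideal, exact sequence or
Hilbert function computation, see Theorem \ref{mainthm}. If the multiplicity
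were too small, $I$ would contain a non-zero form of degree less than $a_i$ in
$y_i$ for each $i\geq 2$. Since $I$ is radical, we could take this form to be
divisible by $y_1$ exactly once, and then it would visibly lie outside
$(y_1^{a_1},\ldots,y_n^{a_n})$. We deduce the rank formula in Corollary
\ref{monomialcor}. In Proposition \ref{coprimeprop} we adapt the argument to
sums of coprime monomials, the main result of \cite{CCG12}.

The statements are all known, and our contribution is the proof of the lower
bounds. The idea of applying radicality to the variable $y_1$ is from
\cite{CCG11,CCG12}. The closest earlier argument is in \cite[Section 5]{BBT13},
where division by powers of $y_1$ shows that the ideal of a {\it minimal}
decomposition contains no form of the above kind. There it serves to normalize
generators, and it relies on the equality $I:(y_1)=I$, which is deduced from the
rank formula. Our point is that this step can be taken first, for any radical
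$I$, and that it is then the whole proof. Producing an impossible polynomial by
counting dimensions is the usual pattern of the polynomial method, as in
\cite{Dv09}.

\section{Basic facts}

Let $T=k[y_1,\ldots,y_n]$, and write $T_t$ for its part of degree $t$. A
homogeneous ideal $I\subset T$ is {\it one dimensional of multiplicity} $s>0$ if
$\dim_k T_t/I_t=s$ for all large $t$. For example, the ideal of $s$ distinct
points of $\PP^{n-1}$ is a radical ideal of this kind. Recall that a polynomial
belongs to an ideal generated by monomials if and only if each monomial
occurring in it is divisible by one of the generators.

This is all that Theorem \ref{mainthm} requires. The rest of the section is
standard material (see \cite{IK99}), needed only for the applications.

Let $T$ act on $S=k[x_1,\ldots,x_n]$ by $y_i\circ F=\partial F/\partial x_i$,
and put $F^\perp=\{G\in T: G\circ F=0\}$. If $M=x_1^{b_1}\cdots x_n^{b_n}$, then
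\begin{equation}\label{perp}
M^\perp=(y_1^{b_1+1},\ldots,y_n^{b_n+1}).
\end{equation}
Indeed, the monomials in the right hand side kill $M$, while the other monomials
of $T$ send $M$ to non-zero multiples of distinct monomials.

We use only the easy half of the Apolarity Lemma.

\begin{lem}\label{apolarity}
Let $F=L_1^d+\ldots+L_s^d$ and let $p_i\in k^n$ be the vector of coefficients of
$L_i$. If a form $G\in T$ vanishes at $p_1,\ldots,p_s$, then $G\in F^\perp$.
\end{lem}
\begin{proof}
Let $e=\deg G$. The claim is clear for $e>d$. For $e\leq d$ the chain rule gives
$G\circ L_i^d=\frac{d!}{(d-e)!}\,G(p_i)\,L_i^{d-e}=0$ for every $i$.
\end{proof}

\section{Main result and applications}

\begin{thm}[{\cite[Theorem 3.1]{CCG11}}]\label{mainthm}
Let $n>1$ and $2\leq a_1\leq\ldots\leq a_n$. Every one dimensional homogeneous
radical ideal $I$ contained in $K=(y_1^{a_1},\ldots,y_n^{a_n})$ has multiplicity
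\[s\geq a_2\cdots a_n.\]
\end{thm}
\begin{proof}
Suppose that $s<a_2\cdots a_n$. For large $t$ we have $\dim_k T_t/I_t=s$, so $I$
contains a non-zero linear combination of the $a_2\cdots a_n$ monomials
\[y_1^{\,t-c_2-\ldots-c_n}\,y_2^{c_2}\cdots y_n^{c_n},\qquad 0\leq c_i<a_i.\]
Write it as $y_1^mG$, with $m\geq 0$ and $G$ not divisible by $y_1$. Then
$(y_1G)^{m+1}\in I$ and $I$ is radical, so $y_1G\in I\subset K$. But, as $y_1$
does not divide $G$, some monomial $y_1y_2^{c_2}\cdots y_n^{c_n}$ with all
$c_i<a_i$ occurs in $y_1G$. Since $a_1\geq 2$, no generator of $K$ divides this
monomial, a contradiction.
\end{proof}

\begin{rem}
The proof is valid over any field and does not use the ordering of the $a_i$.
The condition $a_1\geq 2$ cannot be dropped, as the inclusion
$(y_1)\subset(y_1,y_2^{a_2})$ in $k[y_1,y_2]$ shows.
\end{rem}

We now turn to the applications.

\subsection{Rank of monomials}

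The rank of a form is unchanged by adding variables to the ring, because the new
variables can be set to zero in any decomposition. So we may assume that every
variable divides the monomial. A power of one variable has rank one, and the
remaining case is the following.

\begin{cor}[\cite{CCG11}]\label{monomialcor}
If $n>1$ and $1\leq b_1\leq\ldots\leq b_n$, then $M=x_1^{b_1}\cdots x_n^{b_n}$
has rank $\sigma=\prod_{i=2}^n(b_i+1)$.
\end{cor}
\begin{proof}
Let $M=L_1^d+\ldots+L_s^d$ with all $L_i\neq 0$. The $L_i$ define at most $s$
points of $\PP^{n-1}$. By Lemma \ref{apolarity} and \eqref{perp}, the ideal of
these points lies in $(y_1^{b_1+1},\ldots,y_n^{b_n+1})$. Theorem \ref{mainthm}
gives $s\geq\sigma$.

For the opposite inequality we recall the identity of \cite[Section 2]{BBT13},
\[\sum_{\epsilon_2,\ldots,\epsilon_n}\epsilon_2\cdots\epsilon_n\,
(x_1+\epsilon_2x_2+\ldots+\epsilon_nx_n)^d
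=\frac{\sigma\, d!}{b_1!\cdots b_n!}\,M,\]
where $\epsilon_i$ runs over the $(b_i+1)$-th roots of unity. To check it, note
that a monomial $x_1^{c_1}\cdots x_n^{c_n}$ of degree $d$ appears on the left
with coefficient
\[\frac{d!}{c_1!\cdots c_n!}\prod_{i=2}^n\
\sum_{\epsilon_i}\epsilon_i^{c_i+1}.\]
This is zero unless $b_i+1$ divides $c_i+1$ for every $i\geq 2$. In that case
each $c_i-b_i$ with $i\geq 2$ is a non-negative multiple of $b_i+1$. These
differences add up to $b_1-c_1$, which is less than every $b_i+1$, so they all
vanish. Thus only $M$ appears, with the stated coefficient. Absorbing the
scalars into the $d$-th powers, we get $\rk(M)\leq\sigma$.
\end{proof}

\subsection{On the rank of a sum of coprime monomials}

The same dimension count handles several monomials at once. As in \cite{CCG12},
the role of $y_1$ is taken by a general combination of one variable from each
monomial.

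\begin{prop}[{\cite[Theorem 3.2]{CCG12}}]\label{coprimeprop}
Let $M_1,\ldots,M_r$ be pairwise coprime monomials of degree $d\geq 2$ and let
$F=M_1+\ldots+M_r$. Then
\[\rk(F)=\rk(M_1)+\ldots+\rk(M_r).\]
\end{prop}
\begin{proof}
Only the inequality $\geq$ needs proof. Let $u_j\in\{y_1,\ldots,y_n\}$
correspond to a variable of least positive exponent in $M_j$. Let $B_j$ be the
set of monomials of $T$ of positive degree which are not in $M_j^\perp$ and are
not divisible by $u_j$. By \eqref{perp} and Corollary \ref{monomialcor} we have
$|B_j|=\rk(M_j)-1$ (for a pure power, $B_j$ is empty). By coprimality the $B_j$
are disjoint, and their elements involve none of $u_1,\ldots,u_r$. Hence the
span $W$ of $\{u_1,\ldots,u_r\}\cup B_1\cup\ldots\cup B_r$ has dimension
$\sum_j\rk(M_j)$.

Suppose that $F=L_1^d+\ldots+L_s^d$ with $s<\dim W$, and let $p_i$ be the vector
of coefficients of $L_i$. Since $k$ is infinite, there is a linear combination
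$\ell$ of the $u_j$ which vanishes at $p_i$ only if all the $u_j$ do. Since
$s<\dim W$, some non-zero $g\in W$ vanishes at $p_i/\ell(p_i)$ whenever
$\ell(p_i)\neq 0$. Split $g$ into homogeneous parts, $g=g_1+\ldots+g_e$ with
$g_e\neq 0$, and consider the form
\[G=g_e+\ell g_{e-1}+\ldots+\ell^{e-1}g_1.\]
If $\ell(p_i)\neq0$, then $G(p_i)=\ell(p_i)^e\,g(p_i/\ell(p_i))=0$. So at each
$p_i$ either $G$ vanishes or all the $u_j$ do.

Assume first that, for some $j$, a monomial $\mu\in B_j$ occurs in $g_e$. It
occurs in no multiple of $\ell$, so it occurs in $G$. Lemma \ref{apolarity}
gives $0=(u_jG)\circ F=(u_jG)\circ M_j$. This contradicts \eqref{perp}, because
$u_j\mu$ occurs in $u_jG$ and is not in $M_j^\perp$.

Otherwise $e=1$ and $G=\sum_j\lambda_ju_j\neq 0$. Now $G$ vanishes at every
$p_i$, so $0=G\circ F=\sum_j\lambda_j\,(u_j\circ M_j)$. This is impossible,
since the $u_j\circ M_j$ are non-zero forms of positive degree in disjoint sets
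of variables.
\end{proof}

\end{document}
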